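\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[runin]{\bfseries}{\S\thesection}{0.5em}{}[.]
\titleformat{\subsection}[runin]{\bfseries}{\S\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}

\newenvironment{statement}
{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation.}\ \itshape}
{\par\medskip}
\newcommand{\sref}[1]{\textbf{\ref{#1}}}
\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1}}
\newcommand{\pf}{\par\noindent\textsl{Proof.}\ }
\newcommand{\QED}{\ $\blacksquare$\par\medskip}
\newcommand{\inQED}{\ $\square$\par\medskip}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
{\Large\textsc{Nonseparating trees in cohesive graphs}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
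\end{center}

{\small
\noindent\textbf{\textit{Abstract.}}
Locke's conjecture states that if $m\ge 3$ and any two vertices $u,v$ of a nontrivial connected graph satisfy $d(u)+d(v)+\dist(u,v)\ge 2m$, then every tree of order $m$ has a copy in the graph whose vertex deletion leaves a connected graph. It was known for paths, for trees of diameter at most four with $2m+2$ in place of $2m$, and for graphs of minimum degree at least $m$. We prove the conjecture in full. Moreover, the copy can be chosen to avoid any prescribed vertex, and the inequality is needed only for pairs at distance at most four. The bound $2m$ is best possible for every tree.

\head{Preamble.} Graphs are finite and simple, and undefined terms follow~\cite{diestel}. A \emph{copy} of $T$ in $G$ is a subgraph isomorphic to $T$, not necessarily induced. A subgraph $K$ is \emph{nonseparating} if $G-V(K)$ is nonempty and connected.\par}

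\section{Introduction}
A connected graph $G$ with at least two vertices is \emph{$c$-cohesive} if
$$d(u)+d(v)+\dist(u,v)\ge c\quad\mbox{for all distinct }u,v\in V(G).$$
The following conjecture goes back to a problem of Locke from 1998~\cite{locke}; see also~\cite{al,dt}.

\head{Locke's conjecture.}
\emph{If $T$ is a tree of order $m\ge3$, then every $2m$-cohesive graph contains a nonseparating copy of $T$.}
\medskip

Locke, Tracy and Voss~\cite{ltv} proved it for paths. Abreu and Locke~\cite{al} reached the conclusion for trees of diameter at most four in $(2m+2)$-cohesive graphs. For arbitrary trees, the closest result known to us is the following.

\begin{statement}\label{DT}
\textup{\textbf{(Diwan--Tholiya~\cite{dt})}}\\
A connected graph of minimum degree at least $m$ contains a nonseparating copy of every tree of order $m$.
\end{statement}

\noindent
Later work has kept the minimum degree hypothesis and asked for higher connectivity after the deletion~\cite{mader,hl}. Locke's hypothesis is of a different kind, since a $2m$-cohesive graph may have arbitrarily many vertices of degree one. We settle the conjecture.

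\begin{statement}\label{main}
If $T$ is a tree of order $m\ge 3$, then every $2m$-cohesive graph contains a nonseparating copy of $T$.
\end{statement}

Neither numerical condition can be relaxed. Three copies of $K_m$ sharing one vertex $c$ form a $(2m-1)$-cohesive graph. Every tree of order $m$ in it contains $c$ and exhausts at most one of the three cliques, so it separates. For $m=2$, the star $K_{1,3}$ is $4$-cohesive and has no nonseparating edge.

What we prove is a rooted and local form of \sref{main}.

\begin{statement}\label{rooted}
Let $T$ be a tree of order $m\ge3$, let $G$ be a connected graph with at least two vertices, and let $r\in V(G)$. If $d(u)+d(v)+\dist(u,v)\ge 2m$ whenever $1\le\dist(u,v)\le4$, then $G$ contains a nonseparating copy of $T$ that avoids $r$.
\end{statement}

\noindent
The proof has three ingredients.

\medskip\noindent
\textbf{I.} The first is a rerouting argument, similar to the one for rooted nonseparating paths that Aigner-Horev~\cite[\S4.1]{ah}, following Ma and Yu~\cite{my}, uses to find subdivisions of $K_5$. There one chooses the path so that the part of the remaining graph that holds the roots is maximal. Any unwanted bridge is then used to reroute the path, which hands some of its old vertices to the rest of the graph. The idea descends from Tutte~\cite{tutte}, and extremal choices of this kind were applied to trees in~\cite{dt,hl}. We choose a copy $K$ of $T$ for which the component of $G-V(K)$ containing $r$ is largest, and we reroute $K$ through another component.

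\medskip\noindent
\textbf{II.} Rerouting a tree is harder than rerouting a path. The exchange lemma of Hong and Liu~\cite{hl} frees some vertex of the tree under a minimum degree condition. We must free a \emph{prescribed} vertex, and cohesiveness controls only the \emph{average} degree of a component. The next statement, which holds in any graph, does both.

\begin{statement}\label{completion}
Let $T$ be a tree of order $m\ge2$ and let $\rho\in V(T)$. Let $D\subseteq V(G)$ be either empty or the vertex set of a copy of the forest $T-\rho$. If a nonempty set $X\subseteq V(G)\sm D$ satisfies
$$\sum_{x\in X}|N(x)\cap(X\cup D)|>(m-2)|X|,$$
then $G[X\cup D]$ contains a copy of $T$.
\end{statement}

For $D=\emptyset$ this is the Erd\H os--S\'os conjecture, proved in 2026 by GPT-6 Astra (see \cite{ab,rs,wood}). That theorem was applied to the deletion of the \emph{edges} of a forest by Liu and Ning~\cite{ln}. It cannot simply be applied to $G[X\cup D]$, because the vertices of $D$ may have very small degree there. We adapt its proof instead. The counting of marked orderings and the two injections in \S\ref{sec:completion} come from that proof; see Riordan and Scott~\cite{rs} for a short account. What we add is the use of the subtrees already present in $D$, at a cost that varies from vertex to vertex.

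\medskip\noindent
\textbf{III.} Rerouting is of no use against a component that is a single vertex of small degree. Vertices of degree at most $m-3$ lie far apart, and we protect each of them in advance by reserving one neighbor. A vertex of degree $m-1$ or $m-2$ can be exchanged into the tree, except in one configuration, which occurs only for trees of diameter at most three. We show that the rerouting can always avoid this configuration.

\head{Organization.} Notation and the reserved vertices are set up in \S\ref{sec:pre}. We prove \sref{completion} in \S\ref{sec:completion}, and \sref{rooted} in \S\ref{sec:cohesive}. No outside result is needed.

\section{Preliminaries}\label{sec:pre}
For $A\subseteq V(G)$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$. Degrees, neighbors and distances refer to $G$ unless stated otherwise. A neighbor in a subgraph $K$ is called a \emph{$K$-neighbor}.

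\head{Agreement.} In this section and in \S\ref{sec:cohesive}, the symbols $G,T,m,r$ are as in \sref{rooted}, and a \emph{copy} is a copy of $T$ in $G$.

\head{Deficiency.} Put $j(v)=m-d(v)$. The hypothesis of \sref{rooted} becomes
\begin{equation}\label{hyp}
j(u)+j(v)\le\dist(u,v)\quad\mbox{whenever }1\le \dist(u,v)\le4.
\end{equation}
A vertex $v$ is \emph{light} if $j(v)\ge1$, and \emph{heavy} otherwise. Two consequences of (\ref{hyp}) are used repeatedly.

\medskip\noindent
(D.1) \emph{No two light vertices are adjacent.}\\
(D.2) \emph{If $j(x)\ge2$, then every other vertex within distance two of $x$ is heavy, and every neighbor of $x$ has degree at least $m+1$.}

\head{Guards.} For each vertex $x$ with $j(x)\ge3$, fix a neighbor $x^*$, called its \emph{guard}. Let $P$ be the union of the pairs $\{x,x^*\}$. Put $G^\circ=G-P$, and let $d^\circ$ denote degree in $G^\circ$.

\begin{statement}\label{guards}
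\textup{(a)} Every heavy vertex $v\notin P$ has $d^\circ(v)\ge m$.\\
\textup{(b)} Every light vertex $v\notin P$ has $j(v)\in\{1,2\}$ and has no neighbor in $P$. If $j(v)=2$, then each neighbor $z$ of $v$ has $d^\circ(z)\ge m+1$.\\
\textup{(c)} Every guard has at least $m+1$ neighbors outside $P$, and they are all heavy.
\end{statement}

\pf By (\ref{hyp}), two vertices of deficiency at least three are at distance at least five. Hence a vertex $v\notin P$ has neighbors in at most one pair $\{x,x^*\}$. Suppose it has such a neighbor. If $v$ is adjacent to $x$, then $d(v)\ge m+2$. Otherwise $\dist(v,x)=2$, so $d(v)\ge m+1$, and $x^*$ is the only neighbor of $v$ in $P$. In both cases $v$ is heavy and $d^\circ(v)\ge m$. This gives (a) and the first sentence of (b).

Let $j(v)=2$ and $z\in N(v)$. If $z$ had a neighbor in a pair $\{x,x^*\}$, then $\dist(v,x)\le3<j(v)+j(x)$. So $d^\circ(z)=d(z)\ge m+1$ by (D.2).

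Finally, a guard $x^*$ has degree at least $m+2$, and $x$ is its only neighbor in $P$. We have seen that its other neighbors are heavy.\QED

\section{Proof of \sref{completion}}\label{sec:completion}
Let $G,T,m,\rho,D,X$ be as in \sref{completion}, and root $T$ at $\rho$. If $D\ne\emptyset$, let $\varphi\colon V(T)\sm\{\rho\}\to D$ be a bijection taking the edges of $T-\rho$ to edges of $G$. For $x\in X$ put
$$M(x)=\{t\in V(T)\sm\{\rho\}:\ \varphi(t)\notin N(x)\}.$$
If $D=\emptyset$, put $M(x)=V(T)\sm\{\rho\}$. In both cases
\begin{equation}\label{M}
|M(x)|=m-1-|N(x)\cap D|.
\end{equation}

\subsection{Branches and marks}
A \emph{branch with top $q$} is a subtree $Q$ of $T$ consisting of $q$, some of its children (possibly none), and all descendants of those children. For $x\in X$, let
$$\mu_Q(x)=|M(x)\cap (V(Q)\sm\{q\})|.$$
Let $\eps_Q(x)=1$ if $M(x)$ contains a child of $q$ that lies in $Q$, and let $\eps_Q(x)=0$ otherwise.

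\head{Definition A.}
Let $x\in W\subseteq X$. The set $W$ \emph{carries $Q$ at $x$} if there is an injection $\psi\colon V(Q)\to V(G)$ taking edges to edges such that\\
(A.1) $\psi(q)=x$; and\\
(A.2) for every other $t\in V(Q)$, either $\psi(t)\in W$, or $D\neq\emptyset$ and $\psi(t)=\varphi(t)$.
\medskip

This property is preserved when $W$ is enlarged. We also have the following.

\medskip\noindent
(C.1) \emph{If $\eps_Q(x)=0$, then $\{x\}$ carries $Q$ at $x$.}\\
(C.2) \emph{Let $Q=Q_1\cup Q_2$, where $Q_1,Q_2$ are branches with top $q$ that share only $q$. If $W_i$ carries $Q_i$ at $x$ for $i=1,2$, and $W_1\cap W_2=\{x\}$, then $W_1\cup W_2$ carries $Q$ at $x$.}\\
(C.3) \emph{Let $q$ have exactly one child in $Q$. If $W$ carries the branch $Q-q$ at $y$, and $x\in X\sm W$ is adjacent to $y$, then $W\cup\{x\}$ carries $Q$ at $x$.}
\medskip

\noindent
For (C.1), use $\varphi$ on all of $Q-q$. For (C.2), the union of the two maps is injective because $\varphi$ is injective and $X\cap D=\emptyset$. For (C.3), send $q$ to $x$.

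Let $n=|X|$. Below, $\pi=(v_1,\dots,v_n)$ ranges over all orderings of $X$.

\head{Definition B.}
A \emph{mark} is a pair $(\pi,i)$ with $2\le i\le n$ and $v_1v_i\in E(G)$. It is\\
(B.1) \emph{$Q$-early} if $\{v_1,\dots,v_{i-1}\}$ does not carry $Q$ at $v_1$;\\
(B.2) \emph{$Q$-failed} if $\{v_1,\dots,v_{i}\}$ does not carry $Q$ at $v_1$.\\
The numbers of $Q$-early and $Q$-failed marks are denoted by $h(Q)$ and $f(Q)$, respectively.
\medskip

If $(\pi,i)$ and $(\pi,i')$ are $Q$-early and $i<i'$, then $(\pi,i)$ is $Q$-failed. If $\eps_Q(v_1)=0$, then $\pi$ has no $Q$-early mark, by (C.1). Thus
\begin{equation}\label{one}
\mbox{each $\pi$ has at most $\eps_Q(v_1)$ marks that are $Q$-early but not $Q$-failed.}
\end{equation}

\subsection{Counting failed marks}
Statement \sref{completion} will follow from the next bound.

\begin{statement}\label{count}
Every branch $Q$ satisfies $f(Q)\le\sum_\pi\big(\mu_Q(v_1)-\eps_Q(v_1)\big)$.
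\end{statement}

\pf We use induction on $|V(Q)|$. If $Q$ is a single vertex, both sides are zero. Let $q$ be the top of $Q$.

\head{Case 1.} \emph{$q$ has exactly one child in $Q$.}
Put $Q'=Q-q$, so that $\mu_{Q'}=\mu_Q-\eps_Q$. Given a $Q$-failed mark $(\pi,i)$, let $\pi'$ arise from $\pi$ by interchanging $v_1$ and $v_i$. By (C.3), the set $\{v_2,\dots,v_i\}$ does not carry $Q'$ at $v_i$. So $(\pi',i)$ is a $Q'$-early mark. The map $(\pi,i)\mapsto(\pi',i)$ is injective. By (\ref{one}) and induction,
$$f(Q)\le h(Q')\le f(Q')+\sum_\pi\eps_{Q'}(v_1)\le\sum_\pi\mu_{Q'}(v_1),$$
as required.

\head{Case 2.} \emph{$q$ has at least two children in $Q$.}
Write $Q=Q_1\cup Q_2$ as in (C.2), with both branches smaller than $Q$. Put $\eps_i=\eps_{Q_i}$. Then
\begin{equation}\label{add}
\mu_Q=\mu_{Q_1}+\mu_{Q_2}\quad\mbox{and}\quad \eps_Q=\eps_1+\eps_2-\eps_1\eps_2.
\end{equation}
Each $Q$-failed mark $(\pi,i)$ is of one of three kinds:

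(i) $\eps_2(v_1)=0$;

(ii) $\eps_2(v_1)=1$ and the mark is $Q_1$-early;

(iii) $\eps_2(v_1)=1$ and the mark is not $Q_1$-early.

\noindent
Marks of kind (i) are $Q_1$-failed, by (C.1) and (C.2). So by (\ref{one}), kinds (i) and (ii) together account for at most $f(Q_1)+\sum_\pi\eps_1(v_1)\eps_2(v_1)$ marks.

For a mark of kind (iii), let $p\ge1$ be least such that $\{v_1,\dots,v_p\}$ carries $Q_1$ at $v_1$. Then $p<i$. By (C.2), the set $\{v_1,v_{p+1},\dots,v_i\}$ does not carry $Q_2$ at $v_1$. Hence, with
$$\pi'=(v_1,\ v_{p+1},\dots,v_i,\ v_2,\dots,v_p,\ v_{i+1},\dots,v_n)\quad\mbox{and}\quad i'=i-p+1,$$
the pair $(\pi',i')$ is a $Q_2$-failed mark. This pair determines $p$: the number $p-1$ is the least $\ell\ge0$ such that $v_1$, together with the $\ell$ vertices that follow position $i'$ in $\pi'$, carries $Q_1$ at $v_1$. It therefore determines $(\pi,i)$, and there are at most $f(Q_2)$ marks of kind (iii). Altogether,
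$$f(Q)\le f(Q_1)+f(Q_2)+\sum_\pi\eps_1(v_1)\eps_2(v_1).$$
The bound now follows from induction and (\ref{add}).\QED

\noindent\textbf{Proof of \sref{completion}.}
Suppose $G[X\cup D]$ has no copy of $T$. The tree $T$ is a branch with top $\rho$, and no set carries it. So every mark is $T$-failed, and $\eps_T(x)=1$ for all $x\in X$ by (C.1). Each $x\in X$ comes first in $(n-1)!$ orderings. Dividing \sref{count} by this number and using (\ref{M}), we get
$$\sum_{x\in X}|N(x)\cap X|\le\sum_{x\in X}\big(|M(x)|-1\big)=\sum_{x\in X}\big(m-2-|N(x)\cap D|\big).$$
This contradicts the hypothesis.\QED

\section{Cohesive graphs}\label{sec:cohesive}
We return to the agreement of \S\ref{sec:pre}.

\head{Outline.} In \S\ref{sec:snags} we describe the configuration to be avoided and define admissible copies. In \S\ref{sec:reroute} we show that an admissible copy can be rerouted, enlarging the component of $r$, whenever it separates $r$ from a heavy vertex outside $P$. In \S\ref{sec:final} we show that an extremal admissible copy separates no vertex from $r$ at all.

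\subsection{Snags}\label{sec:snags}
A light vertex isolated by a copy may be unable to replace any vertex of that copy to advantage. The following definition captures this.

\head{Definition C.}
A light vertex $x\notin V(K)\cup P\cup\{r\}$ is a \emph{snag} of a copy $K$ if $N(x)\subseteq V(K)$ and the set $W=V(K)\sm N(x)$ satisfies:\\
(S.1) $W$ is a single vertex, or the pair of ends of an edge of $K$; and\\
(S.2) every edge of $K$ has an end in $W$.\\
A copy is \emph{admissible} if it avoids $P\cup\{r\}$ and has no snag.
\medskip

If $T$ has diameter at least four, no copy has a snag. If $T$ has diameter three and $x$ is a snag of $K$, then $j(x)=2$ and $N(x)$ is the set of leaves of $K$. If $T$ is a star, then either $j(x)=1$ and $N(x)$ is the set of leaves of $K$, or $j(x)=2$ and $N(x)$ consists of all leaves but one.

\begin{statement}\label{nosnag}
A copy with a leaf $x_0$ satisfying $j(x_0)\ge2$ has no snag.
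\end{statement}

\pf A snag $x$ is not adjacent to $x_0$, by (D.1). So the copy is a star, $j(x)=2$, and $x$ is adjacent to the other $m-2\ge1$ leaves. Then $\dist(x,x_0)\le3$, contrary to (\ref{hyp}).\QED

\subsection{Rooted rerouting}\label{sec:reroute}
The following notion lets us find a first admissible copy, and improve a given one, by the same argument.

\head{Definition D.}
A \emph{front} is a triple $(K,B,U)$ of one of two types.\\
(F.1) $K$ is an admissible copy, $B$ is the vertex set of the component of $G-V(K)$ containing $r$, and $U=N(B)$.\\
(F.2) $K$ and $B$ are empty, and $U=\{r\}$.\\
Given a front, put $Y=V(G)\sm(B\cup U\cup P)$. A \emph{detour} is a copy whose vertices lie in $(Y\cup U)\sm P$ and which misses at least one vertex of $U$.
\medskip

In (F.1) we have $\emptyset\ne U\subseteq V(K)$, since $G$ is connected. So $1\le|U|\le m$ for every front. No vertex of $Y$ has a neighbor in $B$, and hence
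\begin{equation}\label{closed}
\mbox{every $G^\circ$-neighbor of a vertex of $Y$ lies in $(Y\cup U)\sm P$.}
\end{equation}
A detour avoids $P\cup\{r\}$, so it is admissible unless it has a snag. Moreover,
\begin{equation}\label{inY}
\mbox{every snag of a detour lies in $Y$.}
\end{equation}
Indeed, a snag is not in $P\cup\{r\}$, and every vertex of $(B\cup U)\sm\{r\}$ has a neighbor in $B$, which is outside the detour.

\begin{statement}\label{reroute}
If $(K,B,U)$ is a front and $Y\sm V(K)$ contains a heavy vertex, then there is an admissible detour.
\end{statement}

\pf Fix $u\in U$. Snags do not occur when $T$ has diameter at least four, so the following three claims suffice.

\medskip\noindent
(\sref{reroute}.A) \emph{There is a detour that misses $u$.}
\pf Let $X$ be the vertex set of a component of $G[Y\sm V(K)]$ that contains a heavy vertex, and let $D=V(K)\sm\{u\}$. Then $D$ is empty, or is the vertex set of a copy of $T-\rho$ for some $\rho$. By (\ref{closed}), all $G^\circ$-neighbors of a vertex $v\in X$ lie in $X\cup D\cup\{u\}$. Therefore
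$$|N(v)\cap(X\cup D)|-(m-2)\ \ge\ s(v),\quad\mbox{where } s(v)=d^\circ(v)-m+1.$$
By \sref{guards}, we have $s(v)\ge1$ if $v$ is heavy, $s(v)=0$ if $j(v)=1$, and $s(v)=-1$ if $j(v)=2$. No other case occurs in $X$.

Each $v\in X$ with $j(v)=2$ has a neighbor $z\in X$, because $G[X]$ is connected and contains a heavy vertex. We have $s(z)\ge2$ by \sref{guards}(b), and different vertices $v$ give different vertices $z$ by (D.2). Each such pair $v,z$ contributes at least one to $\sum_{v\in X}s(v)$, as does each remaining heavy vertex. So this sum is positive. By \sref{completion}, $G[X\cup D]$ contains a copy, and this copy is a detour missing $u$.\inQED

\noindent
(\sref{reroute}.B) \emph{If $T$ has diameter three, then there is an admissible detour.}
\pf The tree $T$ has two nonleaves, its \emph{centers}. Let their degrees be $a\ge b\ge2$, so that $a+b=m$. Let $K_1$ be a detour missing $u$. We may assume it has a snag $x$. Then $x\in Y$, $j(x)=2$, and $Z=N(x)$ is the set of leaves of $K_1$.

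Suppose first that some $z\in Z$ lies in $Y$, and let $w$ be its $K_1$-neighbor. We build a copy with centers $z$ and $w$. Give $w$ as leaves $b-1$ of its $K_1$-neighbors other than $z$. By \sref{guards}(b) we have $d^\circ(z)\ge m+1$. So $z$ has at least $a-1$ neighbors in $G^\circ$ other than $u$, $w$, $x$ and the leaves of $w$. Give $z$ as leaves the vertex $x$ and $a-2$ of these neighbors. By (\ref{closed}) the result is a detour, and by \sref{nosnag} it is admissible.

Now suppose that $Z\subseteq U$. Since $|U|\le m$ and $K_1$ misses $u$, some vertex $w$ of $K_1$ lies in $Y$, and $w$ must be a center. As $\dist(w,x)=2$, the vertex $w$ is heavy by (D.2). So by \sref{guards}(a) it has a $G^\circ$-neighbor $z'\notin V(K_1)$. Replace a leaf $z$ of $K_1$ at $w$ by $z'$. The new copy misses $z\in U$, so it is a detour by (\ref{closed}).

A snag $x'$ of this detour would have $N(x')=(Z\sm\{z\})\cup\{z'\}$. Then $x'\ne x$, and $x,x'$ would have a common neighbor, because $|Z|=m-2\ge2$. This contradicts (D.2).\inQED

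\noindent
(\sref{reroute}.C) \emph{If $T$ is a star, then there is an admissible detour.}
\pf Suppose first that $G[Y]$ has no edge, and let $y\in Y\sm V(K)$ be heavy. By \sref{guards}(a) and (\ref{closed}), $y$ has at least $m$ neighbors in $U$. So the front is of type (F.1), $U=V(K)$, and $y$ is adjacent to every vertex of $K$. Replacing the center of $K$ by $y$ gives a detour with the same leaves as $K$. A snag of this detour would lie outside $V(K)$ by (\ref{inY}), and so would be a snag of $K$. Hence the detour is admissible.

Otherwise, choose adjacent vertices $y,y'\in Y$ with $j(y')$ as large as possible. Then $j(y)\le j(y')$, so $y$ is heavy by (D.1), and $d^\circ(y)\ge m$. Call a detour \emph{special} if it has center $y$ and has $y'$ as a leaf. We claim that every snag $x$ of a special detour $L$ satisfies
\begin{equation}\label{special}
j(x)=2\quad\mbox{and}\quad N(x)=V(L)\sm\{y,y'\}\subseteq U.
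\end{equation}
By (\ref{inY}) we have $x\in Y$. Suppose $x$ has a neighbor in $Y$. Then $j(y')\ge j(x)\ge1$ by the choice of $y'$, so $y'\notin N(x)$ by (D.1). This forces $j(x)=2$, and hence $j(y')\ge2$, contrary to \sref{nosnag}. Thus $N(x)\subseteq U$. In particular $y'\notin N(x)$, and (\ref{special}) follows.

Since $d^\circ(y)\ge m$, there is a special detour $K_1$ that misses $u$. We may assume it has a snag $x$. Choose $z\in N(x)$ and a $G^\circ$-neighbor $z'$ of $y$ outside $K_1$. By (\ref{special}) we have $z\in U$, so replacing $z$ by $z'$ gives another special detour. We may assume that it has a snag $x'$ too. Then
$$N(x')=(N(x)\sm\{z\})\cup\{z'\}\subseteq U,$$
so $x'\ne x$. By (D.2), $x$ and $x'$ have no common neighbor. Hence $N(x)=\{z\}$ and $m=3$. The path $xzy$ is then a copy, and it is a detour because it misses $z'\in U$. It is admissible by \sref{nosnag}.\inQED

\noindent This proves \sref{reroute}.\QED

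\subsection{Proof of \sref{rooted}}\label{sec:final}
We begin with existence.

\medskip\noindent
(\sref{rooted}.A) \emph{There is an admissible copy.}
\pf By \sref{reroute}, applied to the front (F.2), it is enough to find a heavy vertex outside $P\cup\{r\}$. If $P\ne\emptyset$, then \sref{guards}(c) provides one. Suppose $P=\emptyset$ and every vertex other than $r$ is light. By (D.1), $G$ is a star with center $r$, possibly $K_2$. So $G$ has two vertices of degree one at distance at most two. Each has deficiency $m-1\ge2$, contrary to (\ref{hyp}).\inQED

Call an admissible copy $K$ \emph{extremal} if the component of $G-V(K)$ containing $r$ has as many vertices as possible.

\medskip\noindent
(\sref{rooted}.B) \emph{Let $K$ be extremal, with front $(K,B,U)$. Then $P\subseteq B$, and every vertex outside $B\cup V(K)$ is light.}
\pf If $L$ were an admissible detour, then the component of $G-V(L)$ containing $r$ would contain $B$ and a vertex of $U$. This contradicts extremality. So by \sref{reroute}, every vertex of
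$$Y\sm V(K)=V(G)\sm(B\cup V(K)\cup P)$$
is light. By \sref{guards}(c), each guard $x^*$ has a heavy neighbor outside $V(K)\cup P$, and this neighbor must lie in $B$. As $K$ avoids $P$, both $x^*$ and $x$ lie in $B$.\inQED

Fix an extremal copy $K$ with front $(K,B,U)$. We show that $V(G)=B\cup V(K)$, which proves \sref{rooted}.

Suppose that some vertex $x$ lies outside $B\cup V(K)$. By (\sref{rooted}.B), $x$ is light and $x\notin P\cup\{r\}$. It has no neighbor in $B$ and no light neighbor, so $N(x)\subseteq V(K)$. Put $W=V(K)\sm N(x)$. Then $|W|=j(x)\in\{1,2\}$.

\medskip\noindent
(\sref{rooted}.C) \emph{Every vertex $z\in V(K)$ with no $K$-neighbor in $W$ is light.}
\pf The vertex $x$ is adjacent to all $K$-neighbors of $z$. So replacing $z$ by $x$ gives a copy $K'$ that avoids $P\cup B$.

Suppose $K'$ is admissible. The component of $G-V(K')$ containing $r$ contains $B$, so its vertex set equals $B$ and $K'$ is extremal. Then $z$ is light by (\sref{rooted}.B) applied to $K'$.

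Otherwise $K'$ has a snag $x'$. By (D.1), $x'$ is not adjacent to $x$, so $N(x')\subseteq V(K)\sm\{z\}$. If $x'\ne z$, then $x'\notin V(K)$. The isomorphism from $K'$ to $K$ that sends $x$ to $z$ and fixes all other vertices then shows that $x'$ is a snag of $K$, which is impossible. So $z=x'$, and $z$ is light.\inQED

The vertices of $N(x)$ are heavy, so by (\sref{rooted}.C) each has a $K$-neighbor in $W$. Suppose $W$ satisfies (S.1). Then the edges of $K$ that meet $W$ form a connected spanning subgraph of the tree $K$. They are therefore all of its edges, and (S.2) holds. This makes $x$ a snag of $K$, which is impossible.

Hence $W$ consists of two vertices that are not adjacent in $K$, and $j(x)=2$. Let $w\in W$. It has no $K$-neighbor in $W$, so it is light by (\sref{rooted}.C). On the other hand, it has a $K$-neighbor in $N(x)$, so $\dist(w,x)=2$ and $w$ is heavy by (D.2). This contradiction proves \sref{rooted}, and with it \sref{main}.\QED

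\end{document}
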